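\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\rr}{\mathrel{\rho}}

\begin{document}
\title{\Large\bf One-sided and two-sided congruences on inverse semigroups of graphs and self-similar actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang classified the two-sided congruences on a graph inverse semigroup. We classify all one-sided congruences, and we do so for the inverse semigroup of any self-similar groupoid action on any graph. From this we derive a classification of the two-sided congruences in the same generality. For graph inverse semigroups we also determine the finitely generated one-sided congruences, and deduce that all polycyclic monoids and all graph inverse monoids are coherent.
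\end{abstract}

\section{Introduction and main results}

Ash and Hall \cite{AshHall} attached an inverse semigroup to a directed graph in 1975. When parallel edges are allowed, the graphs with one vertex give the polycyclic monoids. Work on operator algebras later led to a wider class of inverse semigroups, in which a group or groupoid acts self-similarly on the graph \cite{ExelPardo,KM,LRRW}. This class also contains the Bruck--Reilly extensions of groups, with a zero adjoined.

Let $G=(V,E,r,s)$ be a directed graph, with no finiteness assumptions. An edge $e$ goes from $s(e)$ to $r(e)$, and the {\it index} of a vertex $v$ is $|s^{-1}(v)|$. Paths are read from left to right, $|\al|$ is the length of a path $\al$, and vertices are paths of length $0$. Let $K$ be a groupoid whose set of identities is $V$, with $gh$ defined when $r(g)=s(h)$. We write $K_v$ for its group at $v$. A {\it self-similar action} of $K$ on $G$ assigns to each $g\in K$ and $e\in E$ with $r(g)=s(e)$ an edge $g\cdot e$ and an element $g|_e\in K$, so that
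\begin{gather*}
s(g\cdot e)=s(g),\qquad r(g\cdot e)=s(g|_e),\qquad r(g|_e)=r(e),\\
s(e)\cdot e=e,\qquad s(e)|_e=r(e),\qquad (gh)\cdot e=g\cdot(h\cdot e),\qquad (gh)|_e=g|_{h\cdot e}\,h|_e .
\end{gather*}
The action need not be faithful. It extends to paths by $g\cdot r(g)=s(g)$, $g|_{r(g)}=g$, $g\cdot(\al e)=(g\cdot\al)(g|_\al\cdot e)$ and $g|_{\al e}=(g|_\al)|_e$.

The inverse semigroup $\Inv(G,K)$ of the action (see \cite{ExelPardo} and \cite[Section~5]{KM}) consists of $0$ and the formal expressions $\al g\be^*$, where $\al,\be$ are paths, $g\in K$, $r(\al)=s(g)$ and $r(g)=r(\be)$. The product is
\begin{equation}\label{mult}
(\al g\be^*)(\ga h\delta^*)=
\begin{cases}
\al(g\cdot\xi)\,(g|_\xi h)\,\delta^* & \text{if } \ga=\be\xi,\\
\al\,\big(g(h^{-1}|_\xi)^{-1}\big)\,\big(\delta(h^{-1}\cdot\xi)\big)^* & \text{if } \be=\ga\xi,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
and the inverse of $x=\al g\be^*$ is $x^*=\be g^{-1}\al^*$. Paths and elements of $K$ are regarded as elements of $\Inv(G,K)$, and then $g\be=(g\cdot\be)g|_\be$. For the trivial groupoid $K=V$ we obtain the {\it graph inverse semigroup} $\Inv(G)$.

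After work of Mesyan and Mitchell \cite{MM}, Wang \cite{Wang} proved that the congruences on $\Inv(G)$ correspond bijectively to certain triples $(H,W,f)$. The resulting lattice is studied in \cite{AMM,LuoWang}. For self-similar actions, LaLonde, Milan and Scott \cite{LMS} determined when all congruences are Rees congruences, for groups acting on finite graphs without sources or sinks. Aakre \cite{Aakre} determined when $\Inv(G,K)$ is congruence free, for faithful actions on row-finite graphs. The case of a single loop is the classical theory of congruences on bisimple $\omega$-semigroups \cite{Ault,MunnReilly}.

One-sided congruences on an arbitrary inverse semigroup were described by Petrich and Rankin \cite{PR} and by Brookes \cite{Brookes} through a trace and a compatible kernel or inverse kernel. The compatible pairs must then be found for the semigroup at hand, and \cite{Brookes} does this for the bicyclic monoid. The closed inverse subsemigroups of $\Inv(G)$, which govern its transitive actions by partial bijections, were classified by AlAli and Gilbert \cite{AG}, extending Lawson's result for polycyclic monoids. We know of no earlier classification of all one-sided congruences on $\Inv(G)$ in terms of $G$.

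We extend Wang's theorem in two directions at once: the congruence need only be one-sided, and $K$ is arbitrary. We use the classical correspondence between right congruences on a free monoid and automata, and Schreier's spanning tree method. A link between congruences on free monoids and submonoids of polycyclic monoids goes back to Meakin and Sapir \cite{MeakinSapir}, and directed immersions were applied to graph inverse semigroups in \cite{MeakinWang}. The invariants $H$ and $W$ below, and the idea of a cycle function, are taken from \cite{Wang}, but our proofs do not use its results.

{\it From now on $S=\Inv(G,K)$.} Let $C\subseteq S$ be the set of elements $a=\al g$, and put $s(a)=s(\al)$, $r(a)=r(g)$ and $|a|=|\al|$. We say that $a$ goes {\it from $s(a)$ to $r(a)$}. For $a,b\in C$ the product $ab$ is an element of $C$ of length $|a|+|b|$ if $r(a)=s(b)$, and is $0$ otherwise. Each nonzero element of $S$ has a unique form $a\be^*$ with $a\in C$, $\be$ a path and $r(a)=r(\be)$.

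\begin{defn}
An {\it automaton} over $(G,K)$ is a possibly empty set $Q$ of {\it states} with a map $\pi:Q\to V$, together with elements
\[
o_v\in Q\cup\{0\},\qquad pe\in Q\cup\{0\},\qquad pg\in Q
\]
for all $v\in V$, $p\in Q$, and $e\in E$, $g\in K$ with $s(e)=s(g)=\pi(p)$. All other products $pe$, $pg$, and all products $0e$, $0g$, are $0$. We require:
\begin{description}
\item[\rm(A1)] $\pi(o_v)=v$, $\pi(pe)=r(e)$ and $\pi(pg)=r(g)$, whenever the argument is not $0$;
\item[\rm(A2)] $p\,\pi(p)=p$, $(pg)h=p(gh)$ if $r(g)=s(h)$, and $(pg)e=(p(g\cdot e))\,g|_e$ if $r(g)=s(e)$;
\item[\rm(A3)] every state has the form $o_ve_1\cdots e_ng$ with $n\ge0$.
\end{description}
The nonzero $o_v$ are the {\it roots}. A pair $(p,e)$ with $pe\ne0$ is a {\it transition} from $p$ to $pe$.
\end{defn}

\begin{defn}
A {\it marked automaton} $(Q,M)$ is an automaton $Q$ with a set $M\subseteq Q$ of {\it marked} states such that:
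\begin{description}
\item[\rm(M1)] for each $p\in M$ there is exactly one edge $e_p$ with $pe_p\neq0$;
\item[\rm(M2)] if $p\in M$ and $s(g)=\pi(p)$, then $pg\in M$;
\item[\rm(M3)] if $p,q\in M$ and $pe=qe\ne0$, then $p=q$.
\end{description}
We identify isomorphic marked automata.
\end{defn}

When $K=V$, an automaton is just a graph, reachable from its roots, with a morphism to $G$ that is injective on the roots and on the edges leaving each vertex. The marked states form a set of vertices of index one, subject only to (M3).

By (A2), $C$ acts on $Q\cup\{0\}$ from the right. For $a\in C$ put $o(a)=o_{s(a)}a$. Let $\cR(Q,M)$ be the right congruence on $S$ generated by the following pairs, where $a,b\in C$:
\begin{description}
\item[\rm(R1)] $(a,0)$, if $o(a)=0$;
\item[\rm(R2)] $(a,b)$, if $o(a)=o(b)\neq0$;
\item[\rm(R3)] $(a,ae_pe_p^*)$, if $o(a)=p\in M$.
\end{description}
The {\it normal form} $\nu(x)$ of $x\in S$ is $0$ if $x=0$, or if $x=a\be^*$ with $o(a)=0$. For any other $x=a\be^*$, it is obtained from the pair $(o(a),\be)$ by applying the rule
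\begin{equation}\label{red}
(qe_q,\ \ga e_q)\longrightarrow(q,\ga)\qquad(q\in M)
\end{equation}
for as long as possible. By (M3), at most one step is available at each stage.

In the other direction, let $\rho$ be a right congruence on $S$. Write $[x]$ for the class of $x$ and $0$ for $[0]$, and let $S$ act on the classes by $[x]t=[xt]$. Define $\cA(\rho)=(Q,M)$ by
\begin{gather*}
Q=\{[a]:a\in C\}\setminus\{0\},\qquad \pi([a])=r(a),\qquad o_v=[v],\\
M=\{p\in Q: pee^*=p\text{ for some }e\in E\}.
\end{gather*}

\begin{thm}\label{Main1}
The maps $\cA$ and $\cR$ are mutually inverse bijections between the right congruences on $\Inv(G,K)$ and the marked automata over $(G,K)$. Moreover:
\begin{description}
\item[\rm(1)] $(x,y)\in\cR(Q,M)$ if and only if $\nu(x)=\nu(y)$;
\item[\rm(2)] $\cR(Q,M)\subseteq\cR(Q',M')$ if and only if there is a map $\phi:Q\cup\{0\}\to Q'\cup\{0\}$ with $\phi(0)=0$, $\phi(M)\subseteq M'\cup\{0\}$, and $\phi(o(a))=o'(a)$ for all $a\in C$.
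\end{description}
\end{thm}

Left congruences are obtained from right congruences by applying $*$.

We turn to two-sided congruences, which we call simply congruences. The {\it orbit} of a vertex $v$ is $\{r(g):g\in K,\ s(g)=v\}$, and a set of vertices is {\it invariant} if it is a union of orbits. A set $H\subseteq V$ is {\it hereditary} if no edge goes from $H$ to $V\setminus H$. We write $G\setminus H$ for the subgraph induced on $V\setminus H$.

Let $H$ be invariant and hereditary. An {\it $H$-kernel} is a union $N$ of subgroups $N_v\le K_v$, $v\notin H$, such that $g^{-1}N_{s(g)}g=N_{r(g)}$ whenever $s(g)\notin H$, and
\begin{equation}\label{ker}
n\cdot e=e\ \text{ and }\ n|_e\in N\quad\text{for every edge $e$ of $G\setminus H$ and every $n\in N_{s(e)}$.}
\end{equation}
Let $\bar K$ be the groupoid of cosets $\bar g=gN_{r(g)}$ with $r(g)\notin H$. By \eqref{ker} we have $(gn)\cdot e=g\cdot e$ and $(gn)|_e=g|_e\,n|_e$, so $\bar K$ acts self-similarly on $G\setminus H$. Put $\bar S=\Inv(G\setminus H,\bar K)$, and let $\bar C\subseteq\bar S$ be the analogue of $C$.

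\begin{defn}
A {\it congruence quadruple} $(H,W,N,f)$ consists of:
\begin{description}
\item[\rm(Q1)] an invariant hereditary set $H$;
\item[\rm(Q2)] an invariant set $W$ of vertices of index one in $G\setminus H$; the edge of $G\setminus H$ leaving $v\in W$ is written $e_v$;
\item[\rm(Q3)] an $H$-kernel $N$ such that $v\in W$, $g\in K_v$ and $g|_{e_v}\in N$ imply $g\in N$;
\item[\rm(Q4)] a cycle function $f$, in the following sense.
\end{description}
Call $\al\bar g\in\bar C$ a {\it $W$-element} if every edge of $\al$ has its source in $W$. Let $P$ be the set of vertices $v$ for which some $W$-element of positive length goes from $v$ to $v$. A {\it cycle function} assigns to each $v\notin H$ an element $f(v)\in\bar C$ from $v$ to $v$, such that either $f(v)=v$, or $v\in P$ and $|f(v)|>0$, and such that
\begin{equation}\label{nat}
f(s(a))\,a=a\,f(r(a))\qquad\text{for all $a\in\bar C$ with $s(a)\in P$.}
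\end{equation}
\end{defn}

All cycle functions are listed in Proposition~\ref{Explicit}. For $K=V$ they amount to one value in $\mathbb Z^+\cup\{\infty\}$ for each cycle in $W$, so the quadruples become Wang's triples.

Send $\al g\be^*$ to $\al\bar g\be^*$ if $r(\be)\notin H$, and all other elements of $S$ to $0$. By \eqref{mult} this is a homomorphism of $S$ onto $\bar S$. Its kernel is the congruence generated by the pairs $(v,0)$, $v\in H$, and $(n,s(n))$, $n\in N$. Let $\wp(H,W,N,f)$ be the preimage in $S$ of the congruence on $\bar S$ generated by
\begin{equation}\label{gens}
(e_ve_v^*,v)\quad(v\in W)\qquad\text{and}\qquad(f(v),v)\quad(v\in P).
\end{equation}
Conversely, for a congruence $\rho$ on $S$ define $T(\rho)=(H,W,N,f)$ by
\[
H=\{v: v\rr0\},\quad W=\{v\notin H: ee^*\rr v\text{ for some }e\in E\},\quad N_v=\{g\in K: g\rr v\},
\]
and let $f(v)$ be the shortest element of $\bar C\setminus\{v\}$ related to $v$ by the congruence that $\rho$ induces on $\bar S$. If there is no such element, put $f(v)=v$.

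\begin{thm}\label{Main2}
The maps $T$ and $\wp$ are mutually inverse bijections between the congruences on $\Inv(G,K)$ and the congruence quadruples. Moreover, $\wp(H,W,N,f)\subseteq\wp(H',W',N',f')$ if and only if $H\subseteq H'$, $W\setminus H'\subseteq W'$, and, for each $v\notin H'$, we have $N_v\subseteq N'_v$ and the image of $f(v)$ in $\bar S'$ equals $f'(v)^k$ for some $k\ge0$.
\end{thm}

Our remaining main results concern graph inverse semigroups.

\begin{thm}\label{FG}
Every right congruence on $\Inv(G)$ has an irredundant generating set. The right congruence $\cR(Q,M)$ is finitely generated if and only if the following sets are finite:
\begin{description}
\item[\rm(F1)] the set of vertices $v$ with $o_v=0$;
\item[\rm(F2)] the set $M$;
\item[\rm(F3)] the set of pairs $(p,e)$ with $p\in Q\setminus M$, $s(e)=\pi(p)$ and $pe=0$;
\item[\rm(F4)] the set of transitions that end at a root, or at the same state as another transition.
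\end{description}
\end{thm}

A monoid is {\it right coherent} if the finitely generated subacts of its finitely presented right acts are finitely presented. It is {\it coherent} if the dual condition also holds. Free monoids are coherent \cite{GHR}, while free inverse monoids of rank at least two are not \cite{GH}. A regular monoid whose right ideals are all finitely generated is right coherent \cite{DGHRZ}. That result covers the bicyclic monoid, but not the polycyclic monoids of rank at least two.

\begin{thm}\label{Coherent}
For every graph $G$ and every vertex $w$, the monoid $w\,\Inv(G)\,w$ is coherent. In particular, polycyclic monoids of every finite or infinite rank are coherent, and so is every graph inverse semigroup with an identity adjoined.
\end{thm}

\section{Proofs of the main results}

We shall often use the following consequences of \eqref{mult}. For $a,b\in C$ we have $a^*a=r(a)$, and
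\begin{equation}\label{div}
\text{if $b^*a\ne0$ and $|b|\le|a|$, then $c=b^*a$ lies in $C$ and $a=bc$.}
\end{equation}
If $r(g)=s(e)$, then
\begin{equation}\label{conj}
g\,ee^*g^{-1}=(g\cdot e)(g\cdot e)^*.
\end{equation}
We begin with the two halves of Theorem~\ref{Main1}.

\begin{prop}\label{RA}
If $\rho$ is a right congruence on $S$, then $\cA(\rho)$ is a marked automaton and $\cR(\cA(\rho))=\rho$.
\end{prop}

\begin{proof}
If $a\rr b$ and $r(a)\ne r(b)$, then $a=a\,r(a)\rr b\,r(a)=0$. So $\pi$ is well defined. If $s(g)=\pi(p)$, then $pgg^{-1}=p$, so $pg\neq0$. Conditions (A1)--(A3) now follow from the multiplication in $S$.

Suppose $pee^*=p\neq0$. Then $pe\ne0$, and $pd=pee^*d=0$ for each edge $d\ne e$. This gives (M1). The equality $p=(pe)e^*$ gives (M3). If $s(g)=\pi(p)$ and $d=g^{-1}\cdot e$, then $gdd^*=ee^*g$ by \eqref{conj}. Hence $pgdd^*=pg$, which gives (M2).

Put $\sigma=\cR(\cA(\rho))$. Its generators lie in $\rho$, so $\sigma\subseteq\rho$. If $a\be^*\rr0$, then $a=a\be^*\be\rr0$, so $(a\be^*,0)\in\sigma$ by (R1). It remains to treat related elements $x=a\be^*$ and $y=b\ga^*$ outside the class of $0$. We may assume $|\be|\le|\ga|$. Since $b=y\ga\rr a\be^*\ga$ and $[b]\neq0$, we have $\ga=\be\xi$ for a path $\xi=e_1\cdots e_n$, $n\geq0$. Thus
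\[
b\rr a\xi\qquad\text{and}\qquad a=x\be\rr b\xi^*\rr a\xi\xi^*.
\]
Put $a_i=ae_1\cdots e_i$. Each $[a_i]$ is nonzero, because $[a_n]=[b]$ is. Multiplying $a\rr a\xi\xi^*$ by $e_1\cdots e_{i-1}$ gives $a_{i-1}\rr a\xi e_n^*\cdots e_i^*$. The right side is fixed by right multiplication by $e_ie_i^*$, so $[a_{i-1}]e_ie_i^*=[a_{i-1}]$. Hence $(a_{i-1},a_ie_i^*)$ is a pair of type (R3) for $1\le i\le n$, and therefore $(a,a\xi\xi^*)\in\sigma$. Also $(a\xi,b)$ is of type (R2). It follows that $(a,b\xi^*)\in\sigma$, and multiplication by $\be^*$ gives $(x,y)\in\sigma$.
\end{proof}

\begin{prop}\label{AR}
Let $(Q,M)$ be a marked automaton. Then $\kappa=\{(x,y):\nu(x)=\nu(y)\}$ is a right congruence on $S$, and $\cA(\kappa)=(Q,M)$.
\end{prop}

\begin{proof}
Let $Y$ consist of $0$ and the pairs $(p,\be)$, where $p\in Q$ and $\be$ is a path with $r(\be)=\pi(p)$. We read $(0,\be)$ as $0$. Define $\psi:S\to Y$ by $\psi(0)=0$ and $\psi(a\be^*)=(o(a),\be)$. The semigroup $S$ is generated by $0$ and the elements $t$ of the forms $d$, $d^*$ and $g^{-1}$, with $d\in E$ and $g\in K$. For such $t$ define
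\begin{align*}
(p,\be)\circ d^*&=(p,d\be)&&\text{if } r(d)=s(\be),\\
(p,d\be)\circ d&=(p,\be),\\
(p,s(d))\circ d&=(pd,r(d)),\\
(p,\be)\circ g^{-1}&=\big(p(g|_\be)^{-1},\,g\cdot\be\big)&&\text{if } r(g)=s(\be),
\end{align*}
and $y\circ t=0$ in all other cases. By \eqref{mult}, $\psi(xt)=\psi(x)\circ t$ for all $x\in S$.

Reduction by \eqref{red} is deterministic and terminates. So $\nu(x)=\nu(x')$ exactly when $\psi(x)$ and $\psi(x')$ are related by the equivalence generated by $\to$. To see that $\kappa$ is a right congruence, it is therefore enough to show that $y\to y'$ implies $y\circ t=y'\circ t$ or $y\circ t\to y'\circ t$. Let $y=(qe,\ga e)$ and $y'=(q,\ga)$, where $q\in M$ and $e=e_q$.

\smallskip\noindent{\bf Case 1.} $t=d^*$, or $t=d$ and $|\ga|>0$. Either both results are $0$, or the same first edge is added to, or removed from, both paths. In the latter event $y\circ t\to y'\circ t$.

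\smallskip\noindent{\bf Case 2.} $t=d$ and $|\ga|=0$. If $d=e$, both results are $(qe,r(e))$. If $d\ne e$, both are $0$, since $qd=0$ by (M1).

\smallskip\noindent{\bf Case 3.} $t=g^{-1}$. If $r(g)\ne s(\ga)$, both results are $0$. Otherwise put $h=g|_\ga$ and $q'=qh^{-1}$. Then $q'\in M$ by (M2). By (A2), $qe=(q'h)e=(q'(h\cdot e))h|_e$. Thus $q'(h\cdot e)=(qe)(h|_e)^{-1}\neq0$, and
\[
y\circ t=\big(q'(h\cdot e),\,(g\cdot\ga)(h\cdot e)\big)\longrightarrow(q',g\cdot\ga)=y'\circ t.
\]

Hence $\kappa$ is a right congruence. For $a\in C$ we have $\nu(a)=(o(a),r(a))$. With (A3), this shows that $[a]\mapsto o(a)$ is an isomorphism from the automaton of $\kappa$ onto $Q$. Let $p=o(a)\ne0$ and $s(e)=\pi(p)$. Then $\nu(aee^*)=\nu(a)$ if and only if $(pe,e)\to(p,s(e))$, that is, if and only if $p\in M$ and $e=e_p$. So the markings also agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
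The two propositions give $\kappa=\cR(\cA(\kappa))=\cR(Q,M)$. This proves the bijection and (1).

If $\cR(Q,M)\subseteq\cR(Q',M')$, the natural map between the sets of classes restricts to a map $\phi$ as in (2). Conversely, suppose that $\phi$ is given. The pairs (R1) and (R2) of $(Q,M)$ clearly lie in $\cR(Q',M')$. Let $o(a)=p\in M$. If $\phi(p)=0$, then $a$ and $ae_pe_p^*$ are both related to $0$ in $\cR(Q',M')$. If $\phi(p)\in M'$ and $d=e_{\phi(p)}$, then $o'(ad)\neq0$, so $pd\ne0$ and $d=e_p$. In both cases $(a,ae_pe_p^*)\in\cR(Q',M')$.
\end{proof}

We now prepare for Theorem~\ref{Main2}. Let $H,W,N$ satisfy (Q1)--(Q3). If $g\in K$ goes from $u\in W$ to $v$, then $g\cdot e_v=e_u$, and $g|_{e_v}$ goes from $r(e_u)$ to $r(e_v)$. So there is a partial map $\tau$ on the set of orbits, defined on the orbits contained in $W$, which takes the orbit of $v$ to the orbit of $r(e_v)$.

\begin{lem}\label{Periodic}
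The set $P$ is the union of the orbits that are periodic under $\tau$. For $a,b\in\bar C$:
\begin{description}
\item[\rm(1)] if $s(a)\in P$, then $a$ is a $W$-element, $r(a)\in P$, and some element of $\bar C$ goes from $r(a)$ to $s(a)$;
\item[\rm(2)] if $a$ is a $W$-element, $s(b)=s(a)$ and $|b|\ge|a|$, then $b=ac$ for a unique $c\in\bar C$;
\item[\rm(3)] if $c$ is a $W$-element and $ac=bc\neq0$, then $a=b$.
\end{description}
\end{lem}

\begin{proof}
A $W$-element of length $n$ from $u$ to $v$ exists exactly when $\tau^n$ is defined at the orbit of $u$ and takes it to the orbit of $v$. Its underlying path is then the only path of length $n$ in $G\setminus H$ starting at $u$. This gives the first assertion and (1), and with \eqref{div} it gives (2).

Elements of $\bar K$ can be cancelled, so by induction it suffices to prove (3) for $c=e_v$ with $v\in W$. Write $a=\al g$ and $b=\be h$ with $g,h\in\bar K$. From $\al(g\cdot e_v)g|_{e_v}=\be(h\cdot e_v)h|_{e_v}$ we get $\al=\be$ and $ge_v=he_v$. Thus $k=h^{-1}g\in\bar K_v$ satisfies $ke_v=e_v$, so $k|_{e_v}$ is an identity. By (Q3), $k=v$.
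\end{proof}

\begin{prop}\label{PT}
If $\rho$ is a congruence on $S$, then $T(\rho)$ is a well-defined congruence quadruple and $\wp(T(\rho))=\rho$. The elements of $\bar C$ related to a vertex $v\notin H$ are exactly the powers $f(v)^k$, $k\ge0$.
\end{prop}

\begin{proof}
Since $r(a)=a^*s(a)a$ for $a\in C$, the set $H$ is invariant and hereditary. Factoring out the pairs $(v,0)$, $v\in H$, we may assume $H=\emptyset$. Then no nonzero element is related to $0$, because $a^*(a\be^*)\be=r(a)$. In particular $x\rr v$ implies $vxv\neq0$, and hence $x=vxv$.

If $ee^*\rr v$, then $s(e)=v$, and any other edge $d$ leaving $v$ would satisfy $d\rr ee^*d=0$. So the vertices of $W$ have index one, and $W$ is invariant by \eqref{conj}. The sets $N_v$ are subgroups of the groups $K_v$ and are compatible with conjugation. If $n\in N_{s(e)}$, then $e^*(n\cdot e)n|_e=e^*ne\rr r(e)$, which gives \eqref{ker}. If $v\in W$, $g\in K_v$ and $g|_{e_v}\in N$, then
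\[
g\rr ge_ve_v^*=e_v\,g|_{e_v}\,e_v^*\rr e_ve_v^*\rr v .
\]
Thus (Q1)--(Q3) hold. We pass to $\bar S$ and drop the bars, so that now $N=V$.

Let $Z_v=\{c\in C:c\rr v\}$. This is a monoid of elements from $v$ to $v$, and $v$ is its only element of length $0$. Let $c=\al g\in Z_v$. Congruences on inverse semigroups respect inversion, so $\al\al^*=cc^*\rr v$. If $\al=\al_1e\al_2$, then $x=e\al_2\al_2^*e^*=\al_1^*\al\al^*\al_1$ is related to $s(e)$. Hence $s(e)\rr x=xee^*\rr ee^*$, and $s(e)\in W$. So $c$ is a $W$-element, and $Z_v=\{v\}$ unless $v\in P$.

If $a,b\in C$ are related, then $b^*a\rr r(b)$. By \eqref{div},
\begin{equation}\label{Z}
a\rr b\ \text{ and }\ |b|\le|a|\quad\text{imply}\quad a\in bZ_{r(b)}.
\end{equation}
Therefore $Z_v$ has at most one element of each length, and $f(v)$ is well defined. By \eqref{Z} and induction on length, $Z_v=\{f(v)^k:k\ge0\}$.

Let $a\in C$ go from $u\in P$ to $v$. By Lemma~\ref{Periodic}(1) and (2), $f(u)a=ac$ with $|c|=|f(u)|$, and $c=a^*f(u)a\in Z_v$. So $|f(u)|$ is a multiple of $|f(v)|$. By Lemma~\ref{Periodic}(1) we may exchange $u$ and $v$, so these lengths are equal and $c=f(v)$. This proves \eqref{nat}.

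Clearly $\wp(T(\rho))\subseteq\rho$. By Theorem~\ref{Main1}, $\rho$ is generated as a right congruence by the pairs (R1)--(R3) of $\cA(\rho)$. There are no pairs (R1). By \eqref{Z}, each pair (R2) has the form $(bf(v)^k,b)$, up to order. For a pair $(a,aee^*)$ of type (R3), multiplication by $a^*$ gives $r(a)\rr ee^*$. Hence all these pairs lie in $\wp(T(\rho))$.
\end{proof}

\begin{prop}\label{TP}
Every congruence quadruple satisfies $T(\wp(H,W,N,f))=(H,W,N,f)$.
\end{prop}

\begin{proof}
Passing to $\bar S$, we may assume $H=\emptyset$ and $N=V$. Let $\varrho$ be the congruence generated by the pairs \eqref{gens}. We construct its marked automaton.

For $a,b\in C$ write $a\approx b$ if $r(a)=r(b)=v$ and $af(v)^m=bf(v)^n$ for some $m,n\ge0$. This is an equivalence relation. By Lemma~\ref{Periodic}(3), it holds exactly when $a=bf(v)^k$ or $b=af(v)^k$ for some $k\ge0$. If $a\approx b$ and $s(c)=v$, then $ac\approx bc$: this is trivial for $v\notin P$, and follows from \eqref{nat} for $v\in P$. So $Q=C/{\approx}$ is an automaton in which $o(a)$ is the class of $a$ and $\pi(o(a))=r(a)$.

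Put $M=\pi^{-1}(W)$. Conditions (M1) and (M2) follow from (Q2). For (M3), let $r(a)=r(b)=v\in W$, $e=e_v$ and $u=r(e)$, and suppose that $ae=bef(u)^k$. If $f(u)^k=u$, then $a=b$ by Lemma~\ref{Periodic}(3). Otherwise $u\in P$ and $|a|\ge|be|$. Since $(be)^*ae\neq0$, \eqref{div} shows that $(be)^*a$ is an element of $C$ from $u$ to $v$. Hence $v\in P$ by Lemma~\ref{Periodic}(1). Now \eqref{nat} gives $ae=bf(v)^ke$, and so $a=bf(v)^k$. In both cases $a\approx b$, which proves (M3).

Let $\kappa=\cR(Q,M)$. Its generators lie in $\varrho$, so $\kappa\subseteq\varrho$. The relation
\[
\kappa^\flat=\{(y,z):(xy,xz)\in\kappa\text{ for all }x\in S^1\}
\]
is a congruence contained in $\kappa$. We claim that it contains the pairs \eqref{gens}. For a pair belonging to the vertex $v$, it is enough to test $x=a\be^*$ with $s(\be)=v$.

Let $v\in W$. If $\be=v$, then $(x,xe_ve_v^*)$ is of type (R3). Otherwise $\be$ begins with $e_v$, and $xe_ve_v^*=x$. So $(e_ve_v^*,v)\in\kappa^\flat$. By induction, $(\be\be^*,s(\be))\in\kappa^\flat$ for every path $\be$ that is a $W$-element. Now let $v\in P$. Every path $\be$ starting at $v$ is a $W$-element, so \eqref{nat} and (R2) give
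\[
xf(v)\mathrel{\kappa}a\be^*f(v)\be\be^*=af(r(a))\be^*\mathrel{\kappa}a\be^*=x .
\]
This proves the claim. Thus $\varrho\subseteq\kappa^\flat\subseteq\kappa$, and $\cA(\varrho)=(Q,M)$ by Theorem~\ref{Main1}.

We can now read off $T(\varrho)$. No vertex is related to $0$. A vertex $v$ is related to some $ee^*$ exactly when $o_v\in M$, that is, when $v\in W$. The elements of $C$ related to $v$ are the powers of $f(v)$, and of these only $v$ lies in $K$. Hence $T(\varrho)=(\emptyset,W,V,f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
The bijection is given by Propositions~\ref{PT} and~\ref{TP}. The conditions for inclusion are necessary by the definition of $T$ and the last assertion of Proposition~\ref{PT}. Suppose that they hold. Then $S\to\bar S'$ factors through $\bar S$. For $v\in W\setminus H'$, the edge leaving $v$ in $G\setminus H'$ is also the edge leaving $v$ in $G\setminus H$. So the images of the pairs \eqref{gens} lie in the congruence on $\bar S'$ defined by $W'$ and $f'$, as required.
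\end{proof}

For the rest of this section $K=V$, so $S=\Inv(G)$ and $C$ is the set of paths.

\begin{proof}[Proof of Theorem~\ref{FG}]
For each state that is not a root, choose the last transition of a shortest route to it from a root. Define paths $\al_p$ by $\al_{o_v}=v$ for roots and $\al_{pe}=\al_pe$ for chosen transitions $(p,e)$. Then $o(\al_p)=p$. Let $B$ be the following family of pairs:
\begin{equation}\label{basis}
\begin{aligned}
&(v,0)&&\text{for $v$ in (F1)};&\qquad&(\al_p,\al_pe_pe_p^*)&&\text{for $p\in M$};\\
&(\al_pe,0)&&\text{for $(p,e)$ in (F3)};&&(\al_pe,\al_{pe})&&\text{for unchosen transitions $(p,e)$}.
\end{aligned}
\end{equation}
The right congruence $\sigma$ generated by $B$ is contained in $\cR(Q,M)$. If $p\in M$ and $e\ne e_p$, then $\al_pe\mathrel{\sigma}\al_pe_pe_p^*e=0$. Hence, with $\al_0=0$, we have $\al_pe\mathrel{\sigma}\al_{pe}$ for all $p$ and $e$. By induction $\al\mathrel{\sigma}\al_{o(\al)}$ for every path $\al$. So $\sigma$ contains (R1)--(R3), and $\sigma=\cR(Q,M)$.

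Next select one member of $B$ and alter $(Q,M)$ as follows. If the member is $(\al_p,\al_pe_pe_p^*)$, remove $p$ from $M$. If it is $(v,0)$, add a disjoint unmarked copy of the tree of all paths starting at $v$, and let $o_v$ be the top of this tree. If it comes from a pair $(p,e)$, add such a tree for the vertex $r(e)$, and redefine $pe$ to be its top. The old roots and the chosen transitions are untouched, so $o(\al_q)=q$ still holds for every old state $q$. Conditions (M1) and (M3) also persist. The result is therefore a marked automaton. By Theorem~\ref{Main1}(1), its right congruence contains every member of $B$ except the selected one. Thus $B$ is irredundant.

A finitely generated right congruence is generated by a finite part of any generating set. So $\cR(Q,M)$ is finitely generated if and only if $B$ is finite. Finally, every unchosen transition belongs to (F4). A chosen transition in (F4) shares its end with an unchosen one, and distinct chosen transitions have distinct ends. Hence (F4) is finite if and only if there are finitely many unchosen transitions.
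\end{proof}

\begin{lem}[{\cite[Corollary~3.4]{Gould}}]\label{GouldLemma}
A monoid $L$ is right coherent if and only if, for every finitely generated right congruence $\sigma$ on $L$ and all $x,y\in L$, the subact $[x]L\cap[y]L$ of $L/\sigma$ is empty or finitely generated, and the right congruence $\{(t,t'):(xt,xt')\in\sigma\}$ on $L$ is finitely generated.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Coherent}]
Put $L=wSw$. As $*$ is an anti-automorphism of $L$, we need only prove right coherence. First note:
\begin{quote}
$(\dagger)$ For $R\subseteq L\times L$, the right congruence on $L$ generated by $R$ is the restriction of the right congruence on $S$ generated by $R$.
\end{quote}
Indeed, suppose $x=c_1t_1$, $d_1t_1=c_2t_2$, \dots, $d_nt_n=y$, where $x,y\in L$, $(c_i,d_i)\in R\cup R^{-1}$ and $t_i\in S^1$. These equalities remain true when each $t_i$ is replaced by $wt_iw$.

Let $\sigma$ be a finitely generated right congruence on $L$. By $(\dagger)$ it is the restriction of a finitely generated right congruence $\rho$ on $S$, and we regard $L/\sigma$ as a subset of $S/\rho$. The sets (F1)--(F4) of $\cA(\rho)=(Q,M)$ are finite. Let $Q_p$ denote the set of states reachable from a state $p$, including $p$.

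Take $x,y\in L$. If $[x]=0$, the subact in Lemma~\ref{GouldLemma} is $\{0\}$ and the right congruence there is generated by $(w,0)$. So let $x=\al\be^*$ with $[x]\neq0$, and put $p=[\al]=[x]\be\in Q$.

\smallskip\noindent{\bf The intersection.} We may assume $y=\ga\delta^*$ with $[y]\ne0$. Put $q=[\ga]$. Let $J$ be the set of states in $Q_p\cap Q_q$ that equal $p$ or $q$, or are the end of two different transitions. It is finite because (F4) is. Given routes from $p$ and from $q$ to the same state, their longest common final segment begins in $J$. So every state of $Q_p\cap Q_q$ is reachable from $J$.

For $j\in J$ choose a path $\la_j$ starting at $w$ with $[\la_j]=j$. Writing $j=p\xi$, we get $j\la_j^*=[x](\be\xi\la_j^*)\in[x]L$, and likewise $j\la_j^*\in[y]L$. Now let $0\ne z\in[x]L\cap[y]L$. Then $z=p'\mu^*=q'\eta^*$, with $p'\in Q_p$, $q'\in Q_q$ and paths $\mu,\eta$ starting at $w$. By symmetry assume $|\mu|\le|\eta|$. Then $q'=z\eta=p'\mu^*\eta$, so $\mu^*\eta$ is a path and $q'\in Q_p\cap Q_q$. Hence $q'=j\zeta$ for some $j\in J$ and some path $\zeta$, and $z=(j\la_j^*)(\la_j\zeta\eta^*)$. Thus $0$ and the elements $j\la_j^*$ generate $[x]L\cap[y]L$.

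\smallskip\noindent{\bf The right congruence.} Define a right congruence on $S$ by
\[
\rho_x=\{(t,t):t\in S\}\cup\{(t,t')\in wS\times wS: xt\rr xt'\}.
\]
We must show that its restriction to $L$ is finitely generated. For $v\ne w$, the part of $\cA(\rho_x)$ reachable from $o_v$ is the unmarked tree of all paths starting at $v$. It is disjoint from the other parts and contributes nothing to (F1)--(F4).

The part reachable from $o_w$ can be identified with the set of nonzero elements $[x]\la$ of $S/\rho$, where $\la$ is a path starting at $w$. Its root is $[x]$, and a state $z$ is marked when $zee^*=z$ for some $e$. This set is $Q_p\cup D$, where $D$ is the finite set of elements $[x]\la$ with $\la$ a proper initial segment of $\be$. If $\be=\la e\la'$, then $x\la ee^*=x\la$. So each state of $D$ is marked and has just one outgoing transition. The states of $Q_p$ keep the outgoing transitions and the marks that they have in $(Q,M)$. Hence (F1)--(F3) are finite for $\cA(\rho_x)$.

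A transition in (F4) for $\cA(\rho_x)$ either starts in $D$, or ends in $D\cup\{p\}$, or belongs to (F4) for $(Q,M)$. Since the last of these sets is finite, only finitely many transitions of $Q$ end at any one state. So (F4) is finite for $\cA(\rho_x)$ as well.

Therefore the family \eqref{basis} for $\rho_x$ is finite. Each of its members has the form $(\la,t)$, with $\la$ a path starting at $w$ and $t\in wS\,r(\la)$. The pair $(\la\la^*,t\la^*)$ lies in $L\times L$ and generates the same right congruence on $S$ as $(\la,t)$. By $(\dagger)$, the restriction of $\rho_x$ to $L$ is finitely generated. Lemma~\ref{GouldLemma} now shows that $L$ is right coherent.

\smallskip
If $V=\{w\}$, then $L=S$ is the polycyclic monoid of rank $|E|$. For any $G$, form $G^+$ by adding a vertex $w$ and one edge $d_v$ from $w$ to each $v\in V$. The map $\al\be^*\mapsto d_{s(\al)}\al\be^*d_{s(\be)}^*$, $0\mapsto0$, is an isomorphism of $\Inv(G)$ onto $w\,\Inv(G^+)\,w\setminus\{w\}$. This gives the last assertion.
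\end{proof}

\section{Further applications}

We return to an arbitrary groupoid $K$, and first solve equation \eqref{nat}. Fix $H,W,N$ satisfying (Q1)--(Q3). For each cycle of $\tau$, choose a vertex $v_i$ in one of its orbits, and an element $c_i\in\bar C$ from $v_i$ to $v_i$ of least positive length. By Lemma~\ref{Periodic}(2), the rule $hc_i=c_i\theta_i(h)$ defines an endomorphism $\theta_i$ of the group $\bar K_{v_i}$. For a single loop, conditions like those below occur in the theory of bisimple $\omega$-semigroups \cite{Ault,MunnReilly}.

\begin{prop}\label{Explicit}
The cycle functions correspond bijectively to the independent choices, for each $i$, of either the symbol $\infty$ or a pair $(n,g)\in\mathbb Z^+\times\bar K_{v_i}$ such that
\[
\theta_i(g)=g\qquad\text{and}\qquad\theta_i^{\,n}(h)=ghg^{-1}\quad\text{for all }h\in\bar K_{v_i}.
\]
The corresponding values of $f(v_i)$ are $v_i$ and $c_i^{\,n}g$.
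\end{prop}

\begin{proof}
Equation \eqref{nat} does not link different cycles of $\tau$, so we fix one and drop the subscript. Let $U$ be the monoid of elements of $\bar C$ from $v$ to $v$. The length of $c$ is the length of the cycle, and it divides the length of each element of $U$. By Lemma~\ref{Periodic}(2), each element of $U$ is uniquely $c^ng$ with $n\ge0$ and $g\in\bar K_v$. Such an element commutes with $c$ exactly when $\theta(g)=g$. It commutes with $h\in\bar K_v$ exactly when $\theta^n(h)g=gh$. So the listed values are $v$ and the central elements of $U$ of positive length.

By \eqref{nat}, $f(v)$ is central in $U$, and $f(u)=a^*f(v)a$ whenever $a$ goes from $v$ to $u$. Conversely, let $z$ be a listed value. For a vertex $u$ in an orbit of the cycle, fix $b\in\bar C$ from $u$ to $v$. For any $a$ from $v$ to $u$, Lemma~\ref{Periodic}(2) gives $za=ay$ with $|y|=|z|$, and $y=u$ if $z=v$. From $ayb=zab=abz$ we get $yb=bz$. So $y$ is independent of $a$, by Lemma~\ref{Periodic}(3), and we put $f(u)=y$. If $a'$ goes from $u$ to $u'$, then $af(u)a'=zaa'=aa'f(u')$. Multiplication by $a^*$ gives \eqref{nat}.
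\end{proof}

For an invariant hereditary set $H$, let $V_H$ be the set of vertices of index one in $G\setminus H$; it is invariant. Let $N^H$ be the set of all $g\in K_v$, $v\notin H$, that fix every path of $G\setminus H$ starting at $v$. The identity $g\cdot(e\al)=(g\cdot e)(g|_e\cdot\al)$ shows that $N^H$ is the largest $H$-kernel, and that it satisfies (Q3) for every $W\subseteq V_H$. Write $\iota$ for the cycle function $v\mapsto v$. Then
\begin{equation}\label{families}
(H,\emptyset,N,\iota)\qquad\text{and}\qquad(H,W,N^H,\iota)
\end{equation}
are congruence quadruples, for every $H$-kernel $N$ and every invariant $W\subseteq V_H$.

Wang \cite{Wang} proved that the congruences on $\Inv(G)$ satisfy the ascending chain condition when $G$ is finite. Theorem~\ref{Main2} gives an exact criterion.

\begin{cor}
The congruences on $\Inv(G,K)$ satisfy the ascending chain condition if and only if:
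\begin{description}
\item[\rm(1)] the invariant hereditary sets satisfy the ascending chain condition;
\item[\rm(2)] for each such set $H$, the set $V_H$ contains finitely many orbits;
\item[\rm(3)] for each such set $H$, the $H$-kernels satisfy the ascending chain condition.
\end{description}
Condition {\rm(3)} is automatic for $\Inv(G)$. All three hold if there are finitely many orbits and each $K_v$ satisfies the ascending chain condition on normal subgroups.
\end{cor}

\begin{proof}
If (1) fails, the quadruples $(H,\emptyset,V\setminus H,\iota)$ give an infinite strictly ascending chain. If (2) or (3) fails, so do the quadruples \eqref{families} for a fixed $H$. Conversely, assume (1)--(3) and take an ascending chain of quadruples $(H_j,W_j,N_j,f_j)$. First $H_j$, and then $W_j$ and $N_j$, become constant. From then on $f_j(v)$ is a power of $f_{j+1}(v)$. So once $|f_j(v)|$ is positive, it stays positive and decreases whenever $f_j(v)$ changes. Hence $f_j(v)$ is eventually constant for each $v$. By \eqref{nat} this value determines $f_j$ on the orbit of $v\in P$, and $P$ contains finitely many orbits. So the chain stabilizes. The last two assertions hold because an $H$-kernel is determined by one normal subgroup $N_v$ for each orbit.
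\end{proof}

The last corollary recovers criteria of Mesyan and Mitchell \cite{MM} for graphs. For self-similar actions, criteria for the same two properties were proved in \cite{LMS} and \cite[Theorem~3.1]{Aakre}, under the restrictions mentioned in the introduction.

\begin{cor}
Let $V\neq\emptyset$.
\begin{description}
\item[\rm(1)] All congruences on $\Inv(G,K)$ are Rees congruences if and only if $V_H=\emptyset$ and $N^H=V\setminus H$ for every invariant hereditary set $H$.
\item[\rm(2)] $\Inv(G,K)$ is congruence free if and only if $\emptyset$ and $V$ are the only invariant hereditary sets, $V_\emptyset=\emptyset$ and $N^\emptyset=V$.
\end{description}
\end{cor}

\begin{proof}
The class of $0$ in $\wp(H,W,N,f)$ consists of $0$ and the elements $a\be^*$ with $r(\be)\in H$. The Rees congruence of this ideal is $\wp(H,\emptyset,V\setminus H,\iota)$. By \eqref{families} and the maximality of $N^H$, this is the only quadruple with first entry $H$ exactly when $V_H=\emptyset$ and $N^H=V\setminus H$. Both statements now follow from Theorem~\ref{Main2}.
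\end{proof}

\end{document}
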